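\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,titlesec,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\titleformat*{\section}{\normalsize\bfseries\filcenter}
\titleformat*{\subsection}{\normalsize\bfseries}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Def}{Def}

\title{\normalsize\textbf{A Short Proof of Unobstructedness for Rigid Tropical Curves in Dimension 3}}
\author{Claude}
\date{Autonomous unpublished manuscript}

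\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a rigid tropical curve with a pair-of-pants decomposition in a tropical abelian threefold. Hicks proved that its Lagrangian lift $L_V$ has a bounding cochain. We give a shorter proof of this theorem and of the unobstructedness criterion behind it. Given the construction of the Fukaya algebra, the argument uses Fubini's theorem on the boundary of a disk, Stokes' theorem on its interior, and a decomposition of $L_V$ along one torus for each edge of $V$. It uses neither the cyclic and divisor axioms nor any spectral sequence.
\end{abstract}

\section{Introduction}

Many existence problems in geometry are solved one order at a time. An approximate solution has an error, and the solution can be improved whenever the leading part of that error is exact. Two problems of this kind lie behind this paper.

\begin{description}
\item[Tropical geometry:] Decide whether a tropical curve $V\subset Q$ is the tropicalization of an analytic curve in a space $X^B\to Q$.
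\item[Symplectic geometry:] Decide whether the curvature of the Fukaya algebra of a Lagrangian $L\subset X^A$ can be removed by a bounding cochain.
\end{description}

When $X^A$ and $X^B$ are dual torus fibrations over $Q$ \cite{SYZ} and $L$ is a Lagrangian lift of $V$, the two problems are expected to have the same answer \cite{Hic22}. Hicks \cite{Hic25} solved the second one for rigid curves in tropical abelian threefolds. Our purpose is to simplify his proof.

\subsection{Background: obstructions for curves and for Lagrangians}

\subsubsection*{Obstructions on the $B$-side}
A trivalent tropical curve in $\RR^n$ is realizable if it has genus zero \cite{NS}, and more generally if it is not superabundant \cite{CFPU}. Curves in tropical abelian varieties are superabundant, so they call for other methods. Nishinou \cite{Nis} treated abelian surfaces by deformation theory, and Hicks \cite{Hic22} treated them by mirror symmetry.

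\subsubsection*{Obstructions on the $A$-side}
The Fukaya algebra of a closed graded spin Lagrangian $L\subset X$ has operations $m^k$, $k\geq 0$, which deform the de Rham algebra of $L$ by counts of holomorphic disks. A \emph{bounding cochain} is an element $b$ of degree one and positive valuation which solves
\begin{equation}\label{eq:MC}
\cF(b):=\sum_{k\geq 0}m^k(b,\dots,b)=0.
\end{equation}
If one exists, $L$ is called \emph{unobstructed}. Fukaya, Oh, Ohta and Ono \cite{FOOO} attack \eqref{eq:MC} order by order and meet a sequence of obstructions in $H^2(L)$. For a threefold this group is $H_1(L)$. They also constrain the images of the obstructions in $H_1(X)$; see \cite[Theorem 3.8.11]{FOOO} and the discussion in \cite[Section 3]{LS}.

\subsubsection*{Lagrangian lifts}
From now on $Q=\RR^3/\Pi$, where $\Pi$ is a lattice and the integral tangent vectors are $\ZZ^3$. A tropical abelian threefold is such a torus which admits a polarization. The associated symplectic manifold is
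\[
X^A=Q\times(\RR^3/\ZZ^3),\qquad \omega=\sum_i dq_i\wedge dp_i,\qquad \pi(q,p)=q.
\]
A tropical curve $V\subset Q$ has a \emph{pair-of-pants decomposition} if at each vertex its primitive outgoing directions are $n_1,n_2,-n_1-n_2$, with $n_1,n_2$ part of a basis of $\ZZ^3$.\footnote{Allowing bivalent vertices would add nothing to Theorem~\ref{thm:B}. Such a vertex can slide along the curve, which is then not rigid.} Such a curve has a Lagrangian lift $L_V\subset X^A$ \cite{Mik,Mat,SS,MR}, which we describe in Section~\ref{sec:rigid}. The group $H_1(L_V)$ surjects onto $H_1(V)$. In large genus it therefore cannot inject into $H_1(X^A)$, and it is not enough to control the obstructions there.

\subsection{Summary of Results}

We prove both main theorems of \cite{Hic25}. Section~\ref{sec:criterion} establishes a criterion for unobstructedness, and Section~\ref{sec:rigid} checks it for $L_V$.

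\subsubsection*{From disk boundaries...}
In dimension three the curvature is, informally, a weighted sum of forms dual to the boundaries of holomorphic disks. It should be exact when these boundaries are null-homologous. It suffices to arrange this below each energy separately.

\begin{mainthm}\label{thm:A}
Let $X$ be a symplectic six-manifold, compact or convex at infinity, and let $L\subset X$ be a closed, oriented, graded Lagrangian. Suppose that for every $E>0$ there is a compatible almost complex structure $J_E$ such that each $J_E$-holomorphic disk $u:(D,\partial D)\to(X,L)$ of area at most $E$ satisfies
\[
[\partial u]=0\in H_1(L;\RR).
\]
Then $L$ has a bounding cochain.
\end{mainthm}

In the language of \cite{Hic25}, the hypothesis says that the limit loop grading group of $\{J_E\}$ is torsion. The criterion stated there assumes that this group is zero.

\subsubsection*{...to rigid curves.}
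Orient each edge $e$ of $V$, and call its initial and final vertices $e^-$ and $e^+$.

\begin{definition}\label{def:rigid}
The curve $V$ is \emph{rigid} if the following holds. Whenever vectors $w_v\in\RR^3$ are assigned to the vertices so that $w_{e^+}-w_{e^-}$ is parallel to $e$ for every edge $e$, all of these differences are zero.
\end{definition}

This is the condition $\Def(V,Q)=0$ of \cite{Hic25}. Indeed, the elements of $\Def(V,Q)$ are the tuples of differences $(w_{e^+}-w_{e^-})_e$ which arise from integral assignments of this kind. Parallelism is a rational linear condition, so the integral assignments span the real ones.

\begin{mainthm}\label{thm:B}
Let $V$ be a rigid tropical curve with a pair-of-pants decomposition in a tropical abelian threefold $Q$. Then $L_V\subset X^A$ has a bounding cochain.
\end{mainthm}

The proof differs from that of \cite{Hic25} in four places.
\begin{enumerate}[label=(\arabic*)]
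\item Hicks combines cyclic symmetry, the divisor axiom, and a separate calculation for $m^0$. We integrate over all marked points at once, which treats every $m^k$ in the same way (Lemma~\ref{lem:exact}).
\item His induction carries a cochain to the algebra of $J_E$, corrects it there, and returns by an inverse isomorphism. Ours stays in one algebra. The structure $J_E$ serves only to show that a single two-form is exact (Lemma~\ref{lem:leading}).
\item He uses a uniform lower bound on the areas of surfaces in $Q$ which are nontrivial relative to a neighborhood of $V$. We apply Stokes' theorem to one explicit form for each edge (Lemma~\ref{lem:crossing}).
\item He computes $H^1(L_V)$ by comparing two \v{C}ech--de Rham spectral sequences and then running a third. We cut $L_V$ along tori, and find that a closed one-form gives an assignment as in Definition~\ref{def:rigid} (Lemma~\ref{lem:homology}).
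\end{enumerate}
Section~\ref{sec:example} contains an example.

\subsection{Limitations of the Argument}

We take two constructions as given: the Fukaya algebra (Theorem~\ref{thm:fukaya}) and the lift $L_V$. Both are needed to state Theorem~\ref{thm:B}, and both are also the starting point of \cite{Hic25}. No result proved in that paper is used.

Hicks states his two tropical lemmas for subvarieties of any dimension. We treat only curves, as Theorem~\ref{thm:B} requires. We do not address his conjectures on higher-dimensional $Q$ or on realizability in $X^B$.

\subsection{Attribution}

The two theorems are due to Hicks, and so is the plan of stretching the almost complex structure until rigidity forces disk boundaries to be null-homologous. He credits the stretching method to Brett Parker. The order-by-order construction comes from \cite{FOOO}. Integration over forgotten marked points is how Fukaya proves the divisor axiom \cite[Lemma 13.1]{Fuk10}; we apply it to the output together with inputs which need not be closed. The resulting expression is familiar from the description of disks as Wilson loops in Chern--Simons theory \cite{Wit,Iac}. Relating the homology of a lift to the tropical curve through its vertex and edge pieces goes back to Mikhalkin \cite{Mik} and Mak--Ruddat \cite{MR}.

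\section{\texorpdfstring{$A$}{A}-side: Unobstructedness from Disk Boundaries}
\label{sec:criterion}

We recall the Fukaya algebra in Section~\ref{subsec:algebra}, integrate over marked points in Section~\ref{subsec:fubini}, and prove Theorem~\ref{thm:A} in Section~\ref{subsec:proofA}. Throughout, $L\subset X$ is a closed, oriented, graded Lagrangian threefold. Oriented threefolds are spin, and we fix any spin structure. We work over $\RR$; a real bounding cochain is also one over $\CC$.

\subsection{The Fukaya algebra}
\label{subsec:algebra}

Let $CF^j(L)$ be the space of formal sums $\sum_i T^{\lambda_i}a_i$, where $a_i\in\Omega^j(L)$ and the exponents $\lambda_i\geq 0$ increase to infinity. Write $CF^j_+(L)$ for the sums with only positive exponents. The \emph{leading coefficient} of a nonzero sum is its first nonzero $a_i$.

A gapped filtered $A_\infty$ structure consists of operations $m^k=\sum_{\lambda\in G}T^\lambda m^k_\lambda$ of degree $2-k$ satisfying the $A_\infty$ relations. Here $G\subset\RR_{\geq0}$ is a submonoid with finitely many elements below any bound. A homomorphism consists of maps $f^k$ of degree $1-k$ with expansions of the same kind, and with $f^0_0=0$. Structures and homomorphisms \emph{modulo $T^E$} are defined by discarding all exponents $\geq E$.

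For a compatible almost complex structure $J$ and $\beta\in H_2(X,L)$, let $\cM_k(\beta)$ be the space of stable $J$-holomorphic disks of class $\beta$ with $k$ cyclically ordered boundary marked points.

\begin{theorem}[Fukaya \cite{Fuk10}]\label{thm:fukaya}
There is a gapped filtered $A_\infty$ structure $m$ on $CF^\bullet(L)$, the Fukaya algebra, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its energy zero part is $m^1_0=\pm d$, $m^2_0=\pm\wedge$, and $m^k_0=0$ for $k\neq1,2$.
\item For each $J$ and $E>0$ there is a structure modulo $T^E$ of the form
\[
m^k_J=m^k_0+\sum_\beta T^{\omega(\beta)}m^k_{J,\beta}.
\]
The sum runs over the finitely many classes with $0<\omega(\beta)<E$ and $\cM_0(\beta)\neq\emptyset$, and
\begin{equation}\label{eq:def}
\int_L x_0\wedge m^k_{J,\beta}(x_1,\dots,x_k)=\pm\int_{\cM_{k+1}(\beta)}\ev_0^*x_0\wedge\dots\wedge\ev_k^*x_k .
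\end{equation}
The Kuranishi structure and the family of multisections which define the right side are compatible with the forgetful map $\cM_{k+1}(\beta)\to\cM_0(\beta)$.
\item For each $J$ and $E$ there is a homomorphism $f$ modulo $T^E$ from $m$ to $m_J$ with $f^1_0=\id$.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Corollaries 3.1 and 5.1, Section 7]{Fuk10}; the properties of the perturbations are also listed in \cite[Section 4]{Fuk11}. The structure $m$, and pseudo-isotopies modulo $T^E$ joining it to $m_J$, are built in \cite[Sections 11 and 12]{Fuk10}. A pseudo-isotopy integrates to a homomorphism \cite[Theorem 8.2, Definition 9.4]{Fuk10}. This homomorphism is the identity in energy zero because the pseudo-isotopy is constant there \cite[Definition 8.5]{Fuk10}.

We spell out the meaning of (ii). The right side of \eqref{eq:def} is a finite sum, over charts and branches of multisections, of ordinary integrals
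\begin{equation}\label{eq:chart}
\int_{Z_{k+1}}\rho\wedge\ev_0^*x_0\wedge\dots\wedge\ev_k^*x_k .
\end{equation}
The zero set $Z_{k+1}$ is an oriented manifold with corners. The weight $\rho$ is the product of a constant, a cutoff function, and a volume form on the parameter space of the family. Compatibility means that $Z_{k+1}$ is the preimage of a zero set $Z_0$ for $\cM_0(\beta)$, and that $\rho$ can be taken to be pulled back from $Z_0$.

A point of $Z_0$ determines a map $u$ of class $\beta$ from a nodal disk to $(X,L)$, which need not be holomorphic. The points of $Z_{k+1}$ above it are the ways of adding the marked points, and $\ev_i$ evaluates $u$ at the $i$-th one. Domains with a boundary node, or with the boundary collapsed to a point, lie in $\partial Z_0$.

\subsection{Integration over the marked points}
\label{subsec:fubini}

\begin{lemma}\label{lem:exact}
Let $\beta$ be a class as in Theorem~\ref{thm:fukaya}\textup{(ii)} with $\partial\beta=0\in H_1(L;\RR)$. For every $k\geq0$ and $b\in CF^1(L)$, all coefficients of $m^k_{J,\beta}(b,\dots,b)$ are exact.
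\end{lemma}

\begin{proof}
A two-form on $L$ which pairs to zero with all closed one-forms is exact. Indeed, pairing with exact one-forms shows that it is closed, and then Poincar\'e duality applies. It therefore suffices to show that \eqref{eq:chart} vanishes when $x_0=x$ is a closed one-form and $x_1=\dots=x_k=b$.

Remove from $Z_{k+1}$ the preimage of $\partial Z_0$ and the configurations in which marked points have collided. These form strata of positive codimension, so the integral is unchanged. Over an interior point of $Z_0$ the domain of $u$ has a single disk component $D$. The fiber is now the space of cyclically ordered tuples $(z_0,\dots,z_k)$ of distinct points of $\partial D=\RR/2\pi\ZZ$, and $\ev_i=u(z_i)$. The integral of $\ev_0^*x\wedge\ev_1^*b\wedge\dots\wedge\ev_k^*b$ over this fiber is, up to sign,
\[
\int_{z_0\in\partial D}u^*x(z_0)\int_{z_0<z_1<\dots<z_k<z_0+2\pi}u^*b(z_1)\cdots u^*b(z_k)
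=\frac1{k!}\left(\int_{\partial u}x\right)\left(\int_{\partial u}b\right)^k,
\]
since the $k!$ orderings of $z_1,\dots,z_k$ contribute equally. As $x$ is closed, $\int_{\partial u}x=x(\partial\beta)=0$. The weight $\rho$ is pulled back from $Z_0$, so \eqref{eq:chart} vanishes by Fubini's theorem.
\end{proof}

\subsection{The criterion}
\label{subsec:proofA}

\begin{lemma}\label{lem:leading}
Assume the hypothesis of Theorem~\ref{thm:A}. If $b\in CF^1_+(L)$ and $\cF(b)\neq0$, then the leading coefficient of $\cF(b)$ is exact.
\end{lemma}

\begin{proof}
Let $T^\lambda c$ be the leading term of $\cF(b)$. Choose $E>\lambda$, put $J=J_E$, and take $f$ from Theorem~\ref{thm:fukaya}(iii). Set $b'=\sum_k f^k(b^{\otimes k})\in CF^1_+(L)$. Evaluating the homomorphism equations on $b^{\otimes k}$ and summing over $k$ gives
\begin{equation}\label{eq:hom}
\sum_k m^k_J(b',\dots,b')\equiv\sum_{i,j\geq0}f^{i+j+1}\bigl(b^{\otimes i},\cF(b),b^{\otimes j}\bigr)\pmod{T^E}.
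\end{equation}
Since $f^1_0=\id$ and $b$ has positive valuation, the coefficient of $T^\lambda$ on the right is $c$.

On the left, the energy zero operations contribute $\pm db'\pm b'\wedge b'=\pm db'$. Every other term comes from a class $\beta$ represented by a stable $J_E$-holomorphic disk of area less than $E$. Each disk component of this stable map also has area less than $E$. By hypothesis their boundaries are zero in $H_1(L;\RR)$, and hence so is their sum $\partial\beta$. By Lemma~\ref{lem:exact}, every coefficient on the left of \eqref{eq:hom} is exact. In particular $c$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G$ be the monoid of exponents of $m$, and put $b_0=0$. Suppose that $b_n\in CF^1_+(L)$ has been constructed, with exponents in $G$. If $\cF(b_n)=0$ we are done. Otherwise $\cF(b_n)$ has a leading term $T^{\lambda_n}c_n$ with $0<\lambda_n\in G$. By Lemma~\ref{lem:leading} there is a one-form $a_n$ with $m^1_0(a_n)=-c_n$. Define
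\[
b_{n+1}=b_n+T^{\lambda_n}a_n .
\]
One term of $\cF(b_{n+1})-\cF(b_n)$ is $T^{\lambda_n}m^1_0(a_n)=-T^{\lambda_n}c_n$. Every other term contains $T^{\lambda_n}a_n$ together with a further factor of positive valuation. Thus $\cF(b_{n+1})$ has only exponents greater than $\lambda_n$.

If the process never stops, the $\lambda_n$ increase strictly within $G$ and so tend to infinity. Then $b=\sum_nT^{\lambda_n}a_n$ lies in $CF^1_+(L)$, and $\cF(b)\equiv\cF(b_n)\equiv0\pmod{T^{\lambda_n}}$ for every $n$. Hence $\cF(b)=0$.
\end{proof}

\section{Rigid Curves Satisfy the Criterion}
\label{sec:rigid}

In Section~\ref{subsec:crossing} we show that the boundary of a disk of bounded area has no net crossings of any edge. In Section~\ref{subsec:homology} we show that such a boundary is null-homologous when $V$ is rigid.

The lift $L_V$ is a closed, oriented, graded Lagrangian, glued from local models over the edges and vertices of $V$; see \cite{Mik}, \cite[Section 4.4]{SS}, \cite[Section 2]{MR} and \cite[Section 3]{Hic22}. We use two features of its construction.
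\begin{description}
\item[Edges.] The midpoint of each edge $e$ has a small ball $B_e\subset Q$ around it, over which $L_V$ is a bundle of two-tori on the segment $e\cap B_e$. Each torus is a translate of $e^\perp/(e^\perp\cap\ZZ^3)$ in a fiber of $\pi$. We write $T_e$ for the torus over the midpoint, cooriented by the direction of $e$.
\item[Vertices.] Cutting $L_V$ along all the $T_e$ leaves one compact piece $L_v$ for each vertex $v$. It is the product of a pair of pants with a circle, and is bounded by the tori of the three edges at $v$.
\end{description}
For a loop $\gamma$ in $L_V$, write $\gamma\cdot T_e\in\ZZ$ for its intersection number with $T_e$.

\subsection{Crossing numbers of disk boundaries}
\label{subsec:crossing}

\begin{lemma}\label{lem:crossing}
For every $E>0$ there is a compatible almost complex structure $J_E$ on $X^A$ such that $\partial u\cdot T_e=0$ for every edge $e$ and every $J_E$-holomorphic disk $u$ of area at most $E$ with boundary on $L_V$.
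\end{lemma}

\begin{proof}
For each edge choose a one-form $\alpha_e$ on $Q$, compactly supported in $B_e$, with $\int_e\alpha_e=1$. The restriction of $\pi^*\alpha_e$ to $L_V$ is a bump form of total mass one across the collar $(e\cap B_e)\times T_e$, and is zero elsewhere. It is thus Poincar\'e dual to $T_e$. By Stokes' theorem, every smooth disk $u$ with boundary on $L_V$ satisfies
\begin{equation}\label{eq:stokes}
\partial u\cdot T_e=\int_{\partial u}\pi^*\alpha_e=\int_Du^*\pi^*d\alpha_e .
\end{equation}
Choose $C>0$ with $|d\alpha_e(y,y')|\leq C|y||y'|$ for all edges $e$ and all tangent vectors $y,y'$ at any point of $Q$.

Write tangent vectors to $X^A$ as $\xi=(\xi_q,\xi_p)$. For $t>0$, the formula $I_t\xi=(-t^{-1}\xi_p,\,t\xi_q)$ defines a compatible almost complex structure, with $\omega(\xi,I_t\xi)=t|\xi_q|^2+t^{-1}|\xi_p|^2\geq2|\xi_q||\xi_p|$. Therefore
\[
|\pi^*d\alpha_e(\xi,I_t\xi)|\leq\frac Ct\,|\xi_q||\xi_p|\leq\frac C{2t}\,\omega(\xi,I_t\xi).
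\]
Integrating over an $I_t$-holomorphic disk and using \eqref{eq:stokes}, we obtain
\[
|\partial u\cdot T_e|\leq\frac C{2t}\int_Du^*\omega .
\]
Take $J_E=I_{CE}$. For a disk of area at most $E$, the integer $\partial u\cdot T_e$ has absolute value at most $1/2$, so it is zero.
\end{proof}

\subsection{First homology of the lift}
\label{subsec:homology}

\begin{lemma}\label{lem:homology}
Suppose that $V$ is rigid. Let $\gamma$ be a loop in $L_V$ which is null-homologous in $X^A$ and has $\gamma\cdot T_e=0$ for every edge $e$. Then $[\gamma]=0\in H_1(L_V;\RR)$.
\end{lemma}

\begin{proof}
For $w\in\RR^3$ consider the closed one-form $w\cdot dp=\sum_iw_i\,dp_i$ on $X^A$. It is exact on $T_e$ if and only if $w$ annihilates $e^\perp$, that is, if and only if $w$ is parallel to $e$. The edges at a vertex $v$ are not parallel to one another, so the map
\[
\RR^3\to H^1(L_v;\RR),\qquad w\mapsto[w\cdot dp]
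\]
is injective. The product of a pair of pants with a circle has first Betti number three, so this map is bijective.

Now let $x$ be any closed one-form on $L_V$. On each piece we can write
\[
x|_{L_v}=w_v\cdot dp+dh_v
\]
for a vector $w_v\in\RR^3$ and a function $h_v$. Comparing the two expressions on $T_e$ gives
\[
(w_{e^+}-w_{e^-})\cdot dp=d(h_{e^-}-h_{e^+})\quad\text{on }T_e .
\]
Thus $w_{e^+}-w_{e^-}$ is parallel to $e$ for every edge. By rigidity, all these differences vanish. It follows that $h_{e^-}-h_{e^+}$ is a constant $c_e$ on $T_e$, and that $w_v$ takes a single value $w$ on the component of $L_V$ containing $\gamma$.

Make $\gamma$ transverse to the tori and integrate $x$ along it one piece at a time. The result is
\[
\int_\gamma x=\int_\gamma w\cdot dp+\sum_ec_e\,(\gamma\cdot T_e).
\]
The first term vanishes because $w\cdot dp$ is closed on $X^A$, where $\gamma$ is null-homologous. The sum vanishes by assumption. Since $x$ was arbitrary, $[\gamma]=0$.
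\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $J_E$ from Lemma~\ref{lem:crossing}, and let $u$ be a $J_E$-holomorphic disk of area at most $E$ with boundary on $L_V$. The loop $\partial u$ bounds in $X^A$ and has intersection number zero with every $T_e$. By Lemma~\ref{lem:homology} it is zero in $H_1(L_V;\RR)$. Theorem~\ref{thm:A} now gives a bounding cochain.
\end{proof}

\section{An Example}
\label{sec:example}

Rigidity can often be read off from the short cycles of the curve.

\begin{example}
We consider the complete graph on four vertices inside its tropical Jacobian. Let $n_1,n_2,n_3$ be the standard basis of $\ZZ^3$, with indices taken modulo $3$. Let $\Pi$ be spanned by
\[
(3,-1,-1),\qquad(-1,3,-1),\qquad(-1,-1,3).
\]
These rows form a symmetric positive definite matrix, so $Q=\RR^3/\Pi$ is a tropical abelian threefold.

Place a vertex $o$ at the origin and a vertex $v_i$ at $n_i-n_{i-1}$ for each $i$. Join $o$ to $v_i$ along the vector $n_i-n_{i-1}$, and join $v_i$ to $v_{i+1}$ along $n_i$. The latter edge closes up because $3n_i-n_{i-1}-n_{i+1}\in\Pi$.

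Any two of the six edge vectors extend to a basis of $\ZZ^3$, so edges meet only at endpoints. The three coordinates of an element of $\Pi$ are congruent modulo $4$, so no edge vector lies in $\Pi$ and the four vertices are distinct. The outgoing directions at each vertex sum to zero. We obtain an embedded tropical curve $V$ of genus three with a pair-of-pants decomposition.

Let $(w_v)$ be an assignment as in Definition~\ref{def:rigid}. The differences around the triangle $v_1v_2v_3$ are multiples of $n_1,n_2,n_3$ and sum to zero. Hence $w_{v_1}=w_{v_2}=w_{v_3}$. Then $w_{v_1}-w_o$ is parallel to both $n_1-n_3$ and $n_2-n_1$, so it vanishes too. Thus $V$ is rigid, and $L_V$ is unobstructed by Theorem~\ref{thm:B}.
\end{example}

\end{document}
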